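# A short proof that every closed four-manifold admits a weak harmonic Weyl metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catino, Mastrolia, Monticelli and Punzo proved that every closed four-manifold carries a weak harmonic Weyl metric. Up to scale, it is the unique minimiser of $\operatorname{Vol}^{1/2}\int|\delta W|^2$ in a suitable conformal class. We give a short, self-contained proof. We add the volume to the energy instead of multiplying by it. The new functional is local, so the truncation $v\mapsto\max(v,\varepsilon)$ removes the singularity of the problem before any limit is taken. No eigenfunction or maximum principle is needed. A dimension count replaces Aubin's construction of a reference metric, and Hölder's inequality gives uniqueness.

## 1. The theorem and earlier work

Throughout, $M$ is a closed connected smooth four-manifold, not necessarily orientable. For a metric $g$, let $W$ be the Weyl tensor, $\delta W$ its divergence, $R$ the scalar curvature and $V$ the volume. Put
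$$\mathfrak D(g)=V^{1/2}\int_M|\delta W|^2\,dV .$$
Following [CMMP], we call $g$ a *weak harmonic Weyl metric* if
$$\tfrac12\Delta|W|^2=|\nabla W|^2+\tfrac12R|W|^2-3W_{ijkl}W_{ijpq}W_{klpq}-8|\delta W|^2+\frac4V\int_M|\delta W|^2\,dV. \tag{1}$$

**Theorem.** *Every closed four-manifold $M$ admits a weak harmonic Weyl metric. More precisely:*

**(a)** *The metrics whose Weyl tensor vanishes nowhere are open and dense in the $C^\infty$ topology.*

**(b)** *Each such metric is conformal to a smooth weak harmonic Weyl metric.*

**(c)** *In any conformal class, the weak harmonic Weyl metrics, the critical points of $\mathfrak D$ and the minimisers of $\mathfrak D$ coincide. If $W$ vanishes nowhere, they are unique up to a constant factor.*

This contains the main theorem of [CMMP] (Theorem 1.2 of the arXiv version) and the minimality and uniqueness statements that accompany it. The pinching theorem in the second part of that paper is a separate result and is not treated here.

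### The known proof

To my knowledge, the only earlier proof is that of [CMMP]. Branca and Dameno [BD] recently followed the same scheme for the Bach tensor. It has four parts.

1. **Reference metric.** A metric with nowhere vanishing $W$ is quoted from Aubin [A]. His construction is written out by Catino, Dameno and Mastrolia [CDM]. It computes the Weyl tensor of $g+d\phi\otimes d\phi$, analyses its zeros case by case, and iterates the deformation.
2. **Existence.** The nonlocal functional $\mathfrak D(v^{-2}g)$ is minimised over positive $v\in H^1$ with $v^{-4}$ integrable. This uses a positive first eigenfunction and a comparison of the infimum with the first eigenvalue. The minimiser is then bounded away from zero by a supersolution lemma and by weak and strong maximum principles for $H^1$ supersolutions. Section 4.5 of [CMMP] also solves the equation with barriers built from the first eigenfunction.
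3. **Uniqueness.** Two solutions are compared by maximum principles, in three cases.
4. **The equation.** Criticality is identified with (1) using an auxiliary identity for $\nabla W$ and computations of Chang, Gursky and Yang [CGY].

### What is new

The contribution is a simpler proof of each part, using no result of [CMMP], [A], [CDM] or [CGY].

- Existence follows from a local functional and one truncation (§4).
- Minimality and uniqueness follow from one application of Hölder's inequality (§5). This proves minimality of critical points even when $W$ has zeros, a case not covered in [CMMP].
- The reference metric comes from the fact that five independent equations in four unknowns generically have no solution (§3).
- Equation (1) comes from polarising an algebraic identity, without the second Bianchi identity (§6).

Truncation is a classical device, associated with Stampacchia. Section 3 is an elementary case of Thom's transversality argument. Related genericity results for the Weyl tensor and its derivatives appear in [An], [MP] and [GLM, Proposition 5.3], and I claim no novelty for that idea.

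Beyond basic tensor calculus, we use only the normal form (2) below, the Sobolev and Rellich embeddings, and linear elliptic regularity [GT].

## 2. A scalar invariant

Components refer to orthonormal frames, repeated Latin indices are summed, and $|T|^2$ is the sum of the squares of all components. Our conventions are
$$R_{ik}=R_{ijkj},\qquad [\nabla_s,\nabla_p]\omega_i=R_{spim}\omega_m,\qquad(\delta W)_{ijk}=\nabla_sW_{sijk},\qquad(\iota_XW)_{ijk}=X_sW_{sijk}.$$

An *algebraic Weyl tensor* is a trace-free tensor with the symmetries of a curvature tensor. On $\mathbb R^4$ it is a pair of trace-free symmetric endomorphisms of $\Lambda^+$ and $\Lambda^-$, so these tensors form a space of dimension $5+5$. Diagonalising the two endomorphisms gives the standard normal form [ST, D]:
$$W_{ijkl}=\sum_{\alpha=1}^6\lambda_\alpha J^\alpha_{ij}J^\alpha_{kl},\qquad \lambda_1+\lambda_2+\lambda_3=\lambda_4+\lambda_5+\lambda_6=0. \tag{2}$$
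The $J^\alpha$ are skew matrices with $(J^\alpha)^2=-I$ and $J^\alpha_{ij}J^\beta_{ij}=4\delta_{\alpha\beta}$. Each of the triples $(J^1,J^2,J^3)$ and $(J^4,J^5,J^6)$ satisfies the quaternion relations, and members of different triples commute. In particular,
$$W_{sijk}W_{pijk}=4\sum_\alpha\lambda_\alpha^2\,\delta_{sp}=\tfrac14|W|^2\delta_{sp}. \tag{3}$$

For a metric $g$, define
$$a=\tfrac14|W|^2,\qquad B_s=W_{sijk}(\delta W)_{ijk},\qquad S=|\delta W|^2+\operatorname{div}B .$$
Note that $\int S=\int|\delta W|^2$. The function $S$ plays the role that scalar curvature plays in the Yamabe problem.

**Lemma 1.** *For every $v\in H^1(M)$,*
$$Q(v):=\int|v\,\delta W-\iota_{\nabla v}W|^2=\int\big(a|\nabla v|^2+Sv^2\big). \tag{4}$$
*If $v$ is smooth and positive, then $\tilde g=v^{-2}g$ has volume $\int v^{-4}$, and*
$$\int|\delta_{\tilde g}W_{\tilde g}|_{\tilde g}^2\,dV_{\tilde g}=Q(v).$$

*Proof.* By (3), the first integrand in (4) equals $v^2|\delta W|^2-\langle\nabla(v^2),B\rangle+a|\nabla v|^2$. Integration by parts gives (4) for smooth $v$, and density gives it on $H^1$.

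For $\tilde g=e^{2u}g$ we have the classical identity of covariant tensors
$$\delta_{\tilde g}W_{\tilde g}=\delta W+\iota_{\nabla u}W.$$
To check it, use $W_{\tilde g}=e^{2u}W$ and $\tilde\Gamma^m_{ij}-\Gamma^m_{ij}=u_i\delta_{jm}+u_j\delta_{im}-u_m\delta_{ij}$. Differentiating $e^{2u}$ contributes $2\iota_{\nabla u}W$. The Christoffel terms of the first slot, the second slot and the last two slots contribute $2$, $-2$ and $-1$ times $\iota_{\nabla u}W$, the last by the first Bianchi identity.

Now put $u=-\log v$. Squared norms of covariant 3-tensors are multiplied by $v^6$, and the volume element by $v^{-4}$. ∎

**Lemma 2.** *A metric satisfies (1) if and only if $S$ is constant.*

This is a pointwise computation, given in §6. Our task is therefore to make $S$ constant.

## 3. Proof of (a)

Openness is clear. For density, fix a metric $g$ and a point $p$. Take normal coordinates at $p$ and a cutoff $\chi$ supported in the chart and equal to $1$ near $p$. For an algebraic Weyl tensor $A$, set
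$$h_{ij}=-\tfrac13\,\chi\,A_{ikjl}x^kx^l .$$
This symmetric tensor and its first derivatives vanish at $p$. Hence the curvature of $g+th$ at $p$ is
$$R_{ijkl}+\tfrac t2\big(\partial_j\partial_kh_{il}+\partial_i\partial_lh_{jk}-\partial_i\partial_kh_{jl}-\partial_j\partial_lh_{ik}\big)=R_{ijkl}+tA_{ijkl},$$
and so $W_{g+th}(p)=W_g(p)+tA$. Choose five linearly independent tensors $A$. The five resulting fields $\frac d{dt}\big|_{t=0}W_{g+th}$ are linearly independent at $p$, hence near $p$.

Cover $M$ by finitely many such neighbourhoods, and list all the chosen perturbations as $h_1,\dots,h_N$. For $t\in\mathbb R^N$, put $g_t=g+\sum_\nu t_\nu h_\nu$. For every $x\in M$, the map
$$t\longmapsto W_{g_t}(x)\in(T_x^*M)^{\otimes4}$$
has rank at least $5$ at $t=0$. By compactness there is a ball $U\ni0$ on which $g_t$ is a metric and this rank bound holds for every $x$.

Let $Z=\{(x,t)\in M\times U: W_{g_t}(x)=0\}$. Near each point of $Z$, five coordinate components of $W_{g_t}(x)$ have independent differentials. Thus $Z$ is covered by countably many submanifolds of dimension $(N+4)-5=N-1$, and its projection to $U\subset\mathbb R^N$ has measure zero. There are therefore arbitrarily small $t$ for which $W_{g_t}$ vanishes nowhere. ∎

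## 4. Proof of (b)

Assume $a>0$. On the functions $v\in H^1(M)$ with positive essential infimum, we minimise
$$E_g(v)=Q(v)+\tfrac12\int v^{-4}=\int\Big(a|\nabla v|^2+Sv^2+\tfrac12v^{-4}\Big).$$
By Lemma 1, $E_g\ge Q\geq 0$. For smooth $v$, the number $E_g(v)$ is the value of $\int|\delta W|^2+\frac12\operatorname{Vol}$ at the metric $v^{-2}g$.

**Truncation.** Choose $\varepsilon>0$ with $\varepsilon^6\max|S|\le1$. At each point of $M$, the function $t\mapsto St^2+\frac12t^{-4}$ has derivative $2t^{-5}(St^6-1)\le0$ on $(0,\varepsilon]$. Also $|\nabla\max(v,\varepsilon)|\le|\nabla v|$ almost everywhere. Hence
$$E_g(\max(v,\varepsilon))\le E_g(v),$$
and there is a minimising sequence with $v_n\ge\varepsilon$.

**Compactness.** Since $\min a>0$ and $S$ is bounded, any sequence on which both $Q$ and the $L^2$ norm are bounded is bounded in $H^1$. A subsequence then converges weakly in $H^1$ and strongly in $L^2$, and $Q$ is lower semicontinuous along it. We apply this to $v_n$ or to its normalisation.

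**Case 1: $\|v_n\|_{L^2}$ is bounded.** We obtain a limit $v\ge\varepsilon$. Since $t^{-4}$ is Lipschitz on $[\varepsilon,\infty)$, we have $\int v_n^{-4}\to\int v^{-4}$, so $v$ minimises $E_g$. For smooth $\phi$ and small $|t|$, the function $v+t\phi$ is admissible. Hence, weakly,
$$-\operatorname{div}(a\nabla v)+Sv=v^{-5}. \tag{5}$$
Here $v^{-5}$ is bounded and $v\in H^1\subset L^4$. Linear regularity gives $v\in W^{2,4}\subset C^{0,1/2}$, and Schauder theory then gives $v\in C^\infty$.

Put $\tilde g=v^{-2}g$. For smooth $u>0$, the geometric meaning of $E$ gives
$$E_{\tilde g}(u)=E_g(uv)\ge E_g(v)=E_{\tilde g}(1).$$
So the constant $1$ solves equation (5) written for $\tilde g$. This says that $S_{\tilde g}\equiv1$.

**Case 2: $\|v_n\|_{L^2}\to\infty$ along a subsequence.** The functions $w_n=v_n/\|v_n\|_{L^2}$ satisfy $Q(w_n)\to0$. We obtain a limit $w\ge0$ with $\|w\|_{L^2}=1$ and $Q(w)=0$. Thus $w\,\delta W=\iota_{\nabla w}W$. Contracting with $W$ and using (3) gives
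$$\nabla w=w\,B/a .$$
Since $B/a$ is smooth, $w\in H^k$ implies $w\in H^{k+1}$, so $w$ is smooth. Along any path, $w$ solves a linear homogeneous ODE, so a single zero would force $w\equiv0$. Hence $w>0$. By Lemma 1, the metric $\tilde g=w^{-2}g$ has $\delta_{\tilde g} W_{\tilde g}=0$, and so $S_{\tilde g}\equiv0$.

In both cases $S_{\tilde g}$ is constant, and $\tilde g$ satisfies (1) by Lemma 2. ∎

## 5. Proof of (c)

Let $g$ be any metric. By Lemma 1,
$$\mathfrak D(v^{-2}g)=\Big(\int v^{-4}\Big)^{1/2}\int\big(a|\nabla v|^2+Sv^2\big).$$
The derivative at $v=1$ in the direction $\phi$ is $2V^{1/2}\int(S-\bar S)\phi$, where $\bar S$ is the mean of $S$. So $g$ is critical in its conformal class exactly when $S$ is constant, that is, exactly when (1) holds.

Suppose $S$ is constant. Then $S=V^{-1}\int|\delta W|^2\ge0$ and $\mathfrak D(g)=SV^{3/2}$. Hölder's inequality, applied to $1=v^{4/3}v^{-4/3}$, gives $V^{3/2}\le\big(\int v^{-4}\big)^{1/2}\int v^2$. Therefore
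$$\mathfrak D(v^{-2}g)\ \ge\ \mathfrak D(g)+\Big(\int v^{-4}\Big)^{1/2}\int a|\nabla v|^2 .$$
Thus every critical point is a minimiser, and the converse is clear. If $a>0$ and $v^{-2}g$ is another minimiser, the last integral vanishes, so $v$ is constant. ∎

## 6. Proof of Lemma 2

Write $W^3=W_{ijkl}W_{ijpq}W_{klpq}$. We show that every metric satisfies
$$\tfrac12\Delta|W|^2=|\nabla W|^2+\tfrac12R|W|^2-3W^3-8|\delta W|^2+4S. \tag{6}$$
Given (6), equation (1) says that $S$ equals its mean, which proves the lemma. Identity (6) is known: see [D] for the case $\delta W=0$, [CGY] for its integral, and [CMMP] for the general form. Here is a direct derivation.

Polarising (3) gives, for any algebraic Weyl tensor $A$,
$$W_{sijk}A_{pijk}+W_{pijk}A_{sijk}=\tfrac12\langle W,A\rangle\,\delta_{sp}.$$
For each pair $s,p$, take $A=\nabla_s\nabla_pW$, and then sum over $s,p$. This yields
$$\tfrac12\langle W,\Delta W\rangle=2W_{sijk}\nabla_s(\delta W)_{ijk}+\Theta,\qquad \Theta:=W_{pijk}[\nabla_s,\nabla_p]W_{sijk}.$$
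We have
$$W_{sijk}\nabla_s(\delta W)_{ijk}=\operatorname{div}B-|\delta W|^2=S-2|\delta W|^2,\qquad \langle W,\Delta W\rangle=\tfrac12\Delta|W|^2-|\nabla W|^2 .$$
So (6) reduces to the algebraic identity $\Theta=\frac14R|W|^2-\frac32W^3$.

By the Ricci identity,
$$\Theta=R_{pm}W_{pijk}W_{mijk}+R_{spim}W_{pijk}W_{smjk}+2R_{spjm}W_{pijk}W_{simk}. \tag{7}$$
Put $\rho_\gamma=R_{ijkl}J^\gamma_{ij}J^\gamma_{kl}$. The Schouten tensor $P$ has trace $R/6$ and satisfies
$$R_{ijkl}=W_{ijkl}+P_{ik}\delta_{jl}+P_{jl}\delta_{ik}-P_{il}\delta_{jk}-P_{jk}\delta_{il},$$
so $\rho_\gamma=16\lambda_\gamma+\frac23R$. We evaluate the three terms of (7) using (2).

- The first is $\frac14R|W|^2$, by (3).
- The second is $4\sum_\gamma\lambda_\gamma^2R_{spim}J^\gamma_{pi}J^\gamma_{sm}$. By the first Bianchi identity, this equals $-2\sum_\gamma\lambda_\gamma^2\rho_\gamma$.
- The third is $2\sum_{\alpha,\beta}\lambda_\alpha\lambda_\beta R_{spjm}(J^\alpha J^\beta)_{ps}(J^\alpha J^\beta)_{jm}$. If $J^\alpha$ and $J^\beta$ commute, their product is symmetric and contributes nothing. Otherwise $J^\alpha J^\beta=\pm J^\gamma$, where $\gamma$ completes their triple. So this term equals $-4\sum_\gamma\lambda_{\gamma'}\lambda_{\gamma''}\rho_\gamma$, where $\{\gamma,\gamma',\gamma''\}$ is the triple containing $\gamma$.

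The last two terms add up to
$$-2\sum_\gamma\big(\lambda_\gamma^2+2\lambda_{\gamma'}\lambda_{\gamma''}\big)\big(16\lambda_\gamma+\tfrac23R\big).$$
On the first triple, the coefficient of $R$ is a multiple of $(\lambda_1+\lambda_2+\lambda_3)^2=0$, and $3\lambda_1\lambda_2\lambda_3=\lambda_1^3+\lambda_2^3+\lambda_3^3$. The same holds on the second triple. The sum is therefore $-96\sum_\gamma\lambda_\gamma^3$. Since (2) gives $W^3=64\sum_\gamma\lambda_\gamma^3$, this equals $-\frac32W^3$, as required. ∎

This completes the proof of the Theorem.

**Remark.** If $M$ is oriented, the same argument works for $W^+$ or $W^-$. Lemma 1 uses only that $W$ is an algebraic Weyl tensor with $W_{e^{2u}g}=e^{2u}W_g$. Section 3 needs only five independent tensors $A$, which can all be chosen self-dual or all anti-self-dual. Hence $V^{1/2}\int|\delta W^\pm|^2$ has a minimiser, unique up to scale, in the conformal class of every metric in an open dense set. This recovers the existence of weak half harmonic Weyl metrics, left open in [CMMP] and proved in [CDM].
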